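\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Conservation laws that encode computations: existence is undecidable}
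\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that no algorithm can decide whether a polynomial system of partial differential equations has a nontrivial local conservation law. This is so even for first-order semilinear hyperbolic systems in two independent variables, with quadratic nonlinearity, integer coefficients and a fixed number of components. With three or more independent variables, the existence of a family of conservation laws that depends on an arbitrary function is also undecidable. We determine exactly which sets of parameter values can arise when a polynomial family of evolution systems is classified by the existence of a polynomial conservation law. Examples include a system whose conservation laws correspond to the cycles of the $3n+1$ map.
\end{abstract}

\section{Introduction}

Many methods for simplifying a system of partial differential equations (PDEs) start from a conservation law. Families that depend on arbitrary functions are particularly useful. Hydon \& King \cite{HK} showed that such a family gives a reduction which applies to every solution, extending the theorem of Hydon \& Mansfield \cite{HM} that lies between Noether's two theorems. To use any of these methods, one must first find out whether the conservation laws exist.

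The direct method (see Olver \cite{Olver} and Anco \& Bluman \cite{AB}) turns this into a linear problem once a bound on the order has been chosen. Computer algebra packages, such as those of Wolf \cite{Wolf} and Poole \& Hereman \cite{PH}, likewise search up to a prescribed order or weight. If the search fails, there may still be a conservation law of higher order. For some classes of PDEs this can be ruled out, as Bryant \& Griffiths \cite{BG} did for second-order parabolic equations. It is natural to ask whether there is a general procedure that settles all orders at once.

One indication of the difficulty comes from resonant wave interactions. Suppose that three linear waves, with spectral parameters $z_1,z_2,z_3$, are coupled by quadratic terms. A quadratic invariant of the linear system assigns a weight $a_i(z_i)$ to each wave. As Zakharov \& Schulman \cite{ZS} observed, the invariant survives the coupling only if
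\[
a_1(z_1)+a_2(z_2)+a_3(z_3)=0
\]
on those resonances where the coupling is nonzero. If a resonance curve has $z_1=z_2^{\,d}$, this condition relates functions of $z$ and $z^d$, so it is a functional equation of Mahler type. Such equations can express hard arithmetic. For instance, the Laurent polynomial solutions of
\begin{equation}\label{collatz}
a_0(z^2)+z\,a_1(z^2)=a_0(z)+z^2a_1(z^3)
\end{equation}
correspond to the cycles of the $3n+1$ map. (Berg \& Meinardus \cite{BM} studied this map by means of closely related equations.)

Number theory is already known to govern the generalized symmetries of some triangular systems, in which a linear equation drives another through a quadratic term. Beukers, Sanders \& Wang \cite{BSW} and van der Kamp \& Sanders \cite{KS} found such systems with only finitely many higher symmetries. However, a linear subsystem always supplies conservation laws, so these systems cannot settle the existence question. There are also undecidability theorems for other properties of differential equations. Adler \cite{Adler} and Denef \& Lipshitz \cite{DL} treated the existence of solutions, and Korda \cite{Korda} recently treated Lyapunov stability. Da Costa \& Doria \cite{CD} proved that integrability by quadratures is undecidable for Hamiltonians built from elementary functions; their source of undecidability is the class of expressions that is allowed. To our knowledge, the corresponding question for conservation laws of polynomial PDEs has remained open.

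We prove that the existence of a nontrivial conservation law is undecidable. After some preliminaries (Section 2), we construct a system that has a flat connection but no conservation laws (Section 3). Coupling resonant waves to this connection removes all unwanted conservation laws. In this way, the solution space of any linear Mahler system becomes the space of \emph{all} smooth local conservation laws of a quadratic hyperbolic system (Section 4). It follows that the possible answers to a classification problem for polynomial conservation laws are precisely the computably enumerable unions of algebraic sets (Section 5). In particular, there is no computable bound on the order of the first conservation law, and with more than two independent variables there is no test for the function-dependent families used in \cite{HK}. Some examples are given in Section 6.

\section{Preliminaries}

\subsection{Quadratic hyperbolic systems}

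The $N\geq2$ independent variables are $\bx=(x,t,\by)$, where $\by=(y^1,\dots,y^{N-2})$ is absent if $N=2$. A \emph{quadratic hyperbolic system}, $\cA=0$, has the form
\begin{equation}\label{class}
\bu_t-\mathbf f(\bu,\bv)=0,\qquad \bv_x-\mathbf g(\bu,\bv)=0,
\end{equation}
where the components of $\mathbf f$ and $\mathbf g$ are polynomials of degree at most two with constant real coefficients. Although $\by$ occurs only parametrically in \eqref{class}, conservation laws are allowed to involve $\by$-derivatives. We write $D_\bK$ for the total $\by$-derivative with multi-index $\bK$. (If $N=2$, set $\bK=\mathbf 0$ throughout.)

The system \eqref{class} is orthonomic and has no integrability conditions. Its parametric derivatives are $D_x^iD_\bK\bu$ and $D_t^iD_\bK\bv$, for $i\geq0$. A \emph{function} means the germ, at an arbitrary point, of a smooth function of $\bx$ and finitely many parametric derivatives. Total derivatives are evaluated on solutions unless we say otherwise. So our nonexistence statements cover conservation laws of every order, with explicit dependence on $\bx$, defined on any open subset of the jet space.

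\subsection{Conservation laws and multipliers}

A conservation law is a total divergence that vanishes on solutions. It is \emph{trivial} if it is the divergence of an $N$-tuple that vanishes on solutions, and we identify conservation laws whose difference is trivial. Each conservation law is equivalent to one of the form $\cQ\cdot\cA$, where $\cQ$ is the \emph{multiplier}.

In the coordinates $\tilde t=x+t$ and $\tilde x=x-t$, \eqref{class} is an evolution system, so each component of $\cQ$ belongs to one dependent variable. We use the following standard facts about evolution systems (see \cite[\S4.3 and Chapter 5]{Olver} and \cite{AB}).
\begin{itemize}
\item[(M1)] The restriction of $\cQ$ to solutions depends linearly on the equivalence class of the conservation law. It is zero if and only if the conservation law is trivial.
\item[(M2)] On solutions, $\cQ$ satisfies the adjoint of the linearized system.
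\item[(M3)] Once $\tilde t$-derivatives are eliminated, $\cQ$ is the variational derivative of the conserved density, so its Fr\'echet derivative is self-adjoint.
\end{itemize}
Suppose that some dependent variables satisfy a closed subsystem, and that the components of $\cQ$ belonging to all other variables vanish. Then (M3) implies that $\cQ$ involves only the variables of the subsystem.

\subsection{Mahler systems}

Let $R=\R[z,z^{-1}]$. A \emph{Mahler system} is a finite set of equations, each of the form $\sum_{\mu,d}c_{\mu d}(z)\,a_\mu(z^d)=0$. The sums are finite, the integers $d$ are positive, and both the coefficients $c_{\mu d}$ and the unknowns $a_\mu$ belong to $R$. The solutions form a real vector space, $\cS$.

A Mahler system is in \emph{normal form} if its unknowns come in pairs $a_{1\mu},a_{2\mu}$ and its equations are
\begin{equation}\label{mahler}
\sum_\mu\big\{c^1_{e\mu}(z)\,a_{1\mu}(z^{d_e})+c^2_{e\mu}(z)\,a_{2\mu}(z)\big\}=0,\qquad e\in E,
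\end{equation}
where each $c^k_{e\mu}$ is a polynomial of degree at most $d_e$. We require that \eqref{mahler} includes
\begin{equation}\label{double}
a_{1\mu}(z)-a_{2\mu}(z)=0\quad\text{for every }\mu.
\end{equation}

\begin{lemma}\label{normal}
Every Mahler system can be put into normal form without changing $\cS$, up to isomorphism. The only new numerical coefficients are $\pm1$.
\end{lemma}
\begin{proof}
Each of the equations $\hat a(z)=a(z^d)$, $\hat a(z)=za(z)$ and $z\hat a(z)=a(z)$ determines $\hat a\in R$ uniquely from $a$. Use chains of these to introduce a new unknown for every term $z^ia_\mu(z^d)$ that occurs. The original equations become linear relations with constant coefficients. Finally, duplicate each unknown and append \eqref{double}.
\end{proof}

\subsection{Linear waves}

Let $\cM$ be a real vector space with a pair of commuting linear operators, $\nabla=(\nabla_x,\nabla_t)$; thus $\cM$ is a module over $\R[\sigma,\tau]$. Let $\gamma=(\xi,\omega)$, where $\xi\in z\Z[z]$ has degree $m\geq1$ and $\omega\in z^{-1}\Z[z^{-1}]$ has degree $n\geq1$ in $z^{-1}$. Put $J=\{-n,\dots,m-1\}$. Given elements $q_j\in\cM$ for $j\in J$, write $q(z^j)=q_j$ and extend this notation linearly. We call $q$ a \emph{wave of type $\gamma$} if
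\begin{equation}\label{wave}
\nabla_tq_j-q(\omega z^j)=0\quad(0\leq j<m),\qquad \nabla_xq_j-q(\xi z^j)=0\quad(-n\leq j<0).
\end{equation}
All exponents in \eqref{wave} belong to $J$, so this is a square system, $L(\nabla)q=0$. Let $A(\sigma,\tau)=\det L(\sigma,\tau)$.

\begin{lemma}\label{extend}
Every wave of type $\gamma$ extends uniquely to a linear map $q:R\to\cM$ such that
\[
\nabla_xq(h)=q(\xi h),\qquad \nabla_tq(h)=q(\omega h),\qquad h\in R.
\]
The set of complex zeros of $A$ is the curve $\gamma(\C\setminus\{0\})$.
\end{lemma}
\begin{proof}
The module with generators $q_j$ and relations \eqref{wave} is spanned by $\nabla_x^iq_j$ for $j\geq0$ and $\nabla_t^iq_j$ for $j<0$. Make $R$ a module by letting $\nabla$ act as multiplication by $\gamma$. The homomorphism $q_j\mapsto z^j$ takes this spanning set to the elements $\xi^iz^j$ and $\omega^iz^j$, which form a basis of $R$. So it is an isomorphism, which proves the first claim. Consequently, $L(\sigma,\tau)$ is singular if and only if $\xi-\sigma$ and $\omega-\tau$ generate a proper ideal of $\C[z,z^{-1}]$, that is, if and only if they have a common nonzero root.
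\end{proof}

The next lemma enables arguments about resonance to be applied to smooth functions.

\begin{lemma}\label{res}
Let $\cN$ be a real ring of Laurent polynomials in several variables, and let $\Gamma\in\cN^2$. On $\cM\otimes\cN$, let $\nabla$ act on the coefficients and let $\Gamma$ act by multiplication. Suppose that $B(\nabla+\Gamma)h=0$, where $B\in\R[\sigma,\tau]$.
\begin{itemize}
\item[\textup{(i)}] If no $c\in\C^2$ satisfies $B(c+\Gamma)\equiv0$, then $h=0$.
\item[\textup{(ii)}] If only $c=0$ does so, each coefficient of $h$ is annihilated by a power of $\nabla_x$ and by a power of $\nabla_t$.
\end{itemize}
\end{lemma}
\begin{proof}
Complexify, and let $\cM_h$ be the module generated by the finitely many coefficients of $h$. Let $c$ be a zero of the annihilator of $\cM_h$. By Nakayama's Lemma, there is a nonzero linear functional $\chi$ on $\cM_h$ with $\chi\circ\nabla=c\chi$. As the coefficients of $h$ generate $\cM_h$, the Laurent polynomial $\chi(h)$ is nonzero. But $B(c+\Gamma)\chi(h)=0$, so $B(c+\Gamma)\equiv0$. Both claims now follow from the Nullstellensatz.
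\end{proof}

\section{A system with no conservation laws}

The \emph{background system} for scalars $\alpha,\beta$ and vectors $U,V\in\R^3$ is
\begin{equation}\label{back}
\begin{aligned}
\alpha_t&=\alpha^2+2\beta^2,&\qquad U_t&=\alpha U+\beta V+U\times V,\\
\beta_x&=\beta^2+2\alpha^2,& V_x&=\alpha U+\beta V+V\times U.
\end{aligned}
\end{equation}
It has the discrete symmetry $(x,\alpha,U)\leftrightarrow(t,\beta,V)$. As $U_t-V_x=2U\times V$, the operators
\begin{equation}\label{nabla}
\nabla_x=D_x+2U\times,\qquad \nabla_t=D_t+2V\times
\end{equation}
commute. From here on, $\nabla$ denotes this pair, extended to tensor-valued functions by the Leibniz rule. It preserves the scalar product and the determinant on $\R^3$.

Let $\cB$ be the algebra of functions for \eqref{back}. We call $\alpha_{i,\bK}=D_x^iD_\bK\alpha$ and $U_{i,\bK}=D_x^iD_\bK U$ the \emph{$x$-coordinates}; the \emph{$t$-coordinates} are $\beta_{i,\bK}=D_t^iD_\bK\beta$ and $V_{i,\bK}=D_t^iD_\bK V$.

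\begin{lemma}\label{noint}
If $h\in\cB$ and $D_th$ is independent of the $t$-coordinates, then $h$ depends on $\bx$ only. Consequently, if $c\neq0$ is a real constant, $\lambda\in\C$, and $\Sigma$ is a real skew-symmetric matrix over $\cB$, the operator $D_t+c\alpha+\lambda+\Sigma$ is injective on tuples of complex-valued functions.
\end{lemma}
\begin{proof}
If $h$ involved $t$-coordinates, one with the most $t$-derivatives would contribute a $t$-coordinate to $D_th$ that could not cancel. So suppose that $h$ involves $x$-coordinates only, and choose a multi-index $\bK$ that occurs, with $|\bK|$ maximal.

By \eqref{back}, $D_x^i(\alpha_t)$ is independent of $V$ and $D_x^i(U_t)$ is affine in $V$. Induction on $i$ gives
\[
D_x^i(\alpha_t)=2(i+1)!\,\beta^{i+2}+\cdots,\qquad \frac{\p D_x^i(U_t)}{\p V}=(i+1)!\,\beta^{i+1}\,\mathrm{Id}+\cdots,
\]
where the omitted terms have lower degree in $\beta$. Differentiating $D_th$ with respect to $V_{0,\bK}$ gives
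\[
\sum_i\frac{\p h}{\p U_{i,\bK}}\,\frac{\p D_x^i(U_t)}{\p V}=0.
\]
As $h$ is independent of $\beta$, comparing powers of $\beta$ shows that every $\p h/\p U_{i,\bK}$ is zero. Differentiating with respect to $\beta_{0,\bK}$ now shows, in the same way, that every $\p h/\p\alpha_{i,\bK}$ is zero. This contradicts the choice of $\bK$.

If $(D_t+c\alpha+\lambda+\Sigma)F=0$, then $D_t\ln|F|=-c\alpha-\operatorname{Re}\lambda$ near any point where $F\neq0$. By the first claim, $\ln|F|$ depends on $\bx$ only, which is impossible because $c\neq0$.
\end{proof}

Given finitely many functions in $\cB$ that do not all depend on $\bx$ only, choose a multi-index $\bK$ that occurs in them, with $|\bK|$ maximal. If any member of the list
\[
\alpha_{0,\bK},\ U_{0,\bK},\ \alpha_{1,\bK},\ U_{1,\bK},\ \dots
\]
occurs, the last one to do so, $w$, is a \emph{leading $x$-coordinate}. Leading $t$-coordinates are defined by the discrete symmetry; at least one of the two kinds exists. Let $w'=D_xw$. For any tensor $h$ whose entries are among the given functions, \eqref{back} gives
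\begin{equation}\label{lead}
\frac{\p\,\nabla_xh}{\p w'}=\frac{\p h}{\p w}\,,\qquad \frac{\p\,\nabla_th}{\p w}=(D_t+c\alpha+\Sigma)\frac{\p h}{\p w}\,.
\end{equation}
Here $\Sigma$ is skew-symmetric, with $c=2$ if $w=\alpha_{i,\bK}$ and $c=1$ if $w=U_{i,\bK}$. This is because $\p(D_tw)/\p w$ is $2\alpha$ or $\alpha-V\times$, respectively, and no other coordinate in $h$ has a $t$-derivative that involves $w$. Moreover, $\nabla_th$ involves no member of the list beyond $w$, and $\nabla_xh$ involves none beyond $w'$, so \eqref{lead} can be iterated. The same statements hold with $D_x,D_t$ in place of $\nabla_x,\nabla_t$.

\begin{lemma}\label{inv}
Let $h$ be a tensor with entries in $\cB$. If $B(\nabla)h=0$ for some nonzero $B\in\R[\sigma,\tau]$, then $h$ depends on $\bx$ only and is invariant under rotations. In particular, $h=0$ if $h$ is a vector, and $h$ is a multiple of the identity if it is a matrix.
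\end{lemma}
\begin{proof}
If $h$ does not depend on $\bx$ only, we may assume that it has a leading $x$-coordinate, $w$. Write $B=\sum_{i\leq n}\sigma^iB_i(\tau)$, with $B_n\neq0$. Differentiating $B(\nabla)h=0$ with respect to $D_x^nw$ gives
\[
B_n(D_t+c\alpha+\Sigma)\,\frac{\p h}{\p w}=0.
\]
Factorize $B_n$ over $\C$. Lemma \ref{noint} gives $\p h/\p w=0$, a contradiction. The same argument applies to $\nabla_xh$, which is therefore independent of $U$. So $h$ is annihilated by every infinitesimal rotation.
\end{proof}

\begin{theorem}\label{none}
The adjoint of the linearization of \eqref{back} has no nonzero solution in $\cB$. So the background system has no nontrivial conservation law.
\end{theorem}
\begin{proof}
Let $\phi,\psi,\Phi,\Psi$ be the components that belong to $\alpha,\beta,U,V$, respectively. Two of the adjoint equations are
\begin{equation}\label{adj1}
D_t\Phi+\alpha(\Phi+\Psi)+V\times(\Phi-\Psi)=0,\qquad D_x\Psi+\beta(\Phi+\Psi)+U\times(\Psi-\Phi)=0.
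\end{equation}
Suppose that $w$ is a leading $x$-coordinate of $(\Phi,\Psi)$. Differentiating the second equation with respect to $w'$ gives $\p\Psi/\p w=0$. Unless $w=\alpha$, the first equation then gives
\[
\big(D_t+(c+1)\alpha+\Sigma'\big)\frac{\p\Phi}{\p w}=0,
\]
with $\Sigma'$ skew-symmetric, so $\p\Phi/\p w=0$ too. Hence $\alpha$ is the only possible leading $x$-coordinate. Together with the discrete symmetry, this shows that $\Phi=\Phi(\bx,\alpha)$ and $\Psi=\Psi(\bx,\beta)$. The dependence of the first equation in \eqref{adj1} on $V$ now gives $\Phi=\Psi$, so both depend on $\bx$ only. Then $\Phi_t+2\alpha\Phi=0$, whence $\Phi=\Psi=0$.

The remaining adjoint equations reduce to
\begin{equation}\label{adj2}
D_t\phi+2\alpha\phi+4\alpha\psi=0,\qquad D_x\psi+2\beta\psi+4\beta\phi=0.
\end{equation}
The same argument gives $\phi=\phi(\bx,\alpha)$ and $\psi=\psi(\bx,\beta)$. Differentiating the first equation twice with respect to $\beta$ yields $\phi_\alpha=-\alpha\psi_{\beta\beta}$, so $\phi_\alpha=\lambda(\bx)\alpha$. The coefficient of $\alpha^3$ in that equation is then $2\lambda$, so $\phi_\alpha=0$; similarly, $\psi_\beta=0$. Finally, \eqref{adj2} gives $\phi+2\psi=0=\psi+2\phi$.
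\end{proof}

\section{Conservation laws that encode functional equations}

\subsection{The construction}

Fix a Mahler system in the normal form \eqref{mahler}, with $E$ disjoint from $\{1,2\}$. Throughout this section, $k\in\{1,2\}$, $e\in E$ and $s\in\{1,2\}\cup E$. Define
\[
\gamma_1=(z,z^{-2}),\qquad\gamma_2=(z^2,z^{-1}),\qquad \gamma_e(z)=-\gamma_1(z^{d_e})-\gamma_2(z),
\]
and let $J_s,L_s,A_s$ be the corresponding objects from Section 2.4. Thus
\begin{gather*}
J_1=\{-2,-1,0\},\qquad J_2=\{-1,0,1\},\qquad J_e=\{-2d_e,\dots,\max(d_e,2)-1\},\\
A_1=\sigma^2\tau-1,\qquad A_2=\sigma\tau^2-1.
\end{gather*}
The operator $\cL_s=L_s(\nabla)$ has the formal adjoint $\cL_s^\dagger=L_s(-\nabla)^{\mathsf T}$.

For each $e$, put $(\Xi_e,\Omega_e)=\gamma_1(z_1)+\gamma_2(z_2)+\gamma_e(z)$. With $d=d_e$,
\begin{equation}\label{link}
\begin{pmatrix}\Xi_e\\ \Omega_e\end{pmatrix}
=\begin{pmatrix}1&z_2+z\\ -(z_1+z^d)z_1^{-2}z^{-2d}&-z_2^{-1}z^{-1}\end{pmatrix}
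\begin{pmatrix}z_1-z^d\\ z_2-z\end{pmatrix}.
\end{equation}
The determinant of this matrix is
\[
\Delta_e=(z_1+z^d)(z_2+z)z_1^{-2}z^{-2d}-z_2^{-1}z^{-1}.
\]
It selects one resonance curve, in the following sense: for every Laurent polynomial $G(z_1,z_2,z)$,
\begin{equation}\label{select}
G\Delta_e\ \text{ lies in the ideal }\ (\Xi_e,\Omega_e)\quad\Longleftrightarrow\quad G(z^{d},z,z)=0.
\end{equation}
Indeed, Cramer's rule puts $(z_1-z^d)\Delta_e$ and $(z_2-z)\Delta_e$ in this ideal. Conversely, $\Xi_e$ and $\Omega_e$ vanish at $(z^d,z,z)$, whereas $\Delta_e(z^d,z,z)=4z^{1-3d}-z^{-2}\not\equiv0$.

We now introduce $\R^3$-valued dependent variables: the \emph{free waves} $q^s=(q^s_j)_{j\in J_s}$ and the \emph{driven waves} $p^{k\mu}=(p^{k\mu}_j)_{j\in J_k}$. Define a linear map $\langle\,\cdot\,\rangle_e$ and cubic forms $H_{k\mu}$ by
\[
\big\langle z_1^iz_2^jz^l\big\rangle_e=\det\big(q^1(z^i),q^2(z^j),q^e(z^l)\big),\qquad
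H_{k\mu}=\sum_e\big\langle c^k_{e\mu}(z)\Delta_e\big\rangle_e\,.
\]
As $\deg c^k_{e\mu}\leq d_e$, every monomial in $c^k_{e\mu}\Delta_e$ has its exponents in $J_1\times J_2\times J_e$. So $H_{k\mu}$ contains no derivatives. The \emph{associated system} consists of the background system \eqref{back}, together with
\begin{equation}\label{full}
\cL_sq^s=0,\qquad \cA^{k\mu}:=-\cL_k^\dagger p^{k\mu}+\frac{\p H_{k\mu}}{\p q^k}=0.
\end{equation}
This is a quadratic hyperbolic system, in which the components with $j\geq0$ belong to $\bu$ and the others belong to $\bv$. Its coefficients are affine functions, over $\Z$, of the numerical coefficients in \eqref{mahler}.

Let $a=(a_{k\mu})\in\cS$. Using the extension in Lemma \ref{extend}, define
\begin{equation}\label{QG}
Q^{k\mu}_j=q^k(a_{k\mu}z^j),\qquad G_e=\sum_\mu\big\{c^1_{e\mu}(z)\,a_{1\mu}(z_1)+c^2_{e\mu}(z)\,a_{2\mu}(z_2)\big\}.
\end{equation}
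By \eqref{mahler} and \eqref{select}, there are Laurent polynomials $G_e',G_e''$ such that $G_e\Delta_e=\Xi_eG_e'+\Omega_eG_e''$. Put
\begin{equation}\label{law}
\cC_a=D_t\bigg\{\sum_{k,\mu}\sum_{j\geq0}p^{k\mu}_j\cdot Q^{k\mu}_j+\sum_e\langle G''_e\rangle_e\bigg\}
+D_x\bigg\{\sum_{k,\mu}\sum_{j<0}p^{k\mu}_j\cdot Q^{k\mu}_j+\sum_e\langle G'_e\rangle_e\bigg\},
\end{equation}
where $j\in J_k$. The expressions in braces are polynomials in the parametric derivatives.

\begin{theorem}\label{real}
Let $\{a^i\}$ be a basis of $\cS$. Up to equivalence, the conservation laws of the associated system are precisely the finite sums
\[
\sum_ig_i(\by)\,\cC_{a^i},
\]
where the $g_i$ are arbitrary smooth functions. Such a sum is trivial only if every $g_i$ is zero. In particular, if $N=2$, the vector space of conservation laws is isomorphic to $\cS$.
\end{theorem}

\subsection{Excluding other resonances}

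\begin{lemma}\label{curves}
Let $c\in\C^2$ and $\epsilon=\pm1$.
\begin{itemize}
\item[\textup{(i)}] If $A_s(c+\epsilon\gamma_{s'}(z))\equiv0$, then $c=0$, $\epsilon=1$ and $\gamma_{s'}=\gamma_s$.
\item[\textup{(ii)}] $A_s(c+\epsilon\gamma_{s'}(z_1)+\epsilon\gamma_{s''}(z_2))$ is never identically zero.
\end{itemize}
\end{lemma}
\begin{proof}
Each $\gamma_s$ extends to a map $\mathbb P^1\to\mathbb P^1\times\mathbb P^1$, for which $0$ and $\infty$ are the only preimages of $(0,\infty)$ and $(\infty,0)$. This map is an immersion at $0$ if $s=1$, and at $\infty$ otherwise, so it is birational onto its image. In (i), Lemma \ref{extend} therefore shows that $c+\epsilon\gamma_{s'}$ and $\gamma_s$ differ by a M\"obius transformation of $z$. Comparing poles gives $c+\epsilon\gamma_{s'}(z)=\gamma_s(\lambda z)$ for some $\lambda\neq0$, so $c=0$.

The degrees $(m,n)$ are $(1,2)$, $(2,1)$ and $(\max(d,2),2d)$. These are all distinct, so $\gamma_{s'}=\gamma_s$, and $\lambda^i=\epsilon$ for every exponent $i$ in $\gamma_s$. The exponents include either $1$ and $-2$, or $-1$ and $2$; hence $\epsilon=1$.

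For (ii), neither curve is a straight line, so the image of $\gamma_{s'}(z_1)+\gamma_{s''}(z_2)$ contains an open set.
\end{proof}

We use a form of the symbolic method (cf.\ \cite{BSW}) that applies to smooth functions. For a free wave $w=q^s$, put $\gamma_w=\gamma_s$. By the proof of Lemma \ref{extend}, the vectors
\[
w_{j,\bK}=D_\bK\,w(z^j),\qquad j\in\Z,
\]
are related to the parametric derivatives of $q^s$ by an invertible triangular linear transformation over $\cB$. We use them as coordinates.

Driven waves are treated similarly. After exchanging $p_{-1}$ with $p_{-2}$ (if $k=1$) or $p_0$ with $p_1$ (if $k=2$), the system $-\cL_k^\dagger p=0$ is \eqref{wave} for the type $-\gamma_k$. So $w=p^{k\mu}$ is a wave of type $\gamma_w=-\gamma_k$, modulo functions that are independent of the driven waves. Define $w(h)$ on the basis in the proof of Lemma \ref{extend} by applying the corresponding powers of $\nabla_x$ and $\nabla_t$ to the relabelled components. This gives coordinates $w_{j,\bK}$ as before, and the identities in that lemma hold modulo functions that are independent of the driven waves.

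For a tensor-valued function $F$, define its \emph{symbol}
\[
\p_wF=\sum_{j,\bK}\frac{\p F}{\p w_{j,\bK}}\,z^j\eta^\bK,
\]
where $\eta$ consists of $N-2$ new variables. If $w$ is a free wave, we apply $\p_w$ only to functions that are independent of the driven waves. Each application adds one tensor index and uses a new copy of $(z,\eta)$. By the chain rule,
\begin{equation}\label{symb}
\p_w\nabla F=\big(\nabla+\gamma_w(z)+\Lambda\big)\p_wF.
\end{equation}
On the right, $\nabla$ acts on the coefficients. The pair of $\cB$-linear operators $\Lambda$ comes from the $\by$-derivatives of $U$ and $V$ in \eqref{nabla}, and it lowers the degree in $\eta$. So $\Lambda$ can be ignored in the terms of highest degree in $\eta$; it is absent if $N=2$.

\begin{lemma}\label{indep}
Let $F$ be a tensor-valued function and let $w$ be a wave. If $w$ is free, assume that $F$ is independent of the driven waves.
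\begin{itemize}
\item[\textup{(i)}] If $A_k(\nabla)F$ is independent of $w$, then so is $F$, unless $w=q^k$.
\item[\textup{(ii)}] If $A_s(-\nabla)F$ is independent of $w$, then so is $F$, unless $s\in\{1,2\}$ and $w=p^{s\mu}$ for some $\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{symb}, the part of $\p_wF$ of highest degree in $\eta$ is annihilated by $A_k(\nabla+\gamma_w)$ or $A_s(-\nabla-\gamma_w)$, respectively. It vanishes by Lemmas \ref{res}(i) and \ref{curves}(i).
\end{proof}

\subsection{Proof of Theorem \ref{real}}

Let $a\in\cS$. Impose the background and free wave equations, leaving the driven waves arbitrary. Then $\cL_kQ^{k\mu}=0$ by Lemma \ref{extend}. As $\nabla$ preserves the determinant,
\[
D_x\langle G\rangle_e=\langle\Xi_eG\rangle_e,\qquad D_t\langle G\rangle_e=\langle\Omega_eG\rangle_e\,.
\]
Moreover,
\[
\sum_{k,\mu}Q^{k\mu}\cdot\frac{\p H_{k\mu}}{\p q^k}=\sum_e\langle G_e\Delta_e\rangle_e\,.
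\]
These identities give $\cC_a=\sum Q^{k\mu}\cdot\cA^{k\mu}$. Hence $g(\by)\cC_a$ is a conservation law, and the component of its multiplier that belongs to $p^{k\mu}$ is $g(\by)Q^{k\mu}$. As the $q^k(z^j)$ are independent coordinates, (M1) gives the claim about triviality.

Conversely, take any conservation law. Let $Q^{k\mu}$ and $P^s$ be the components of its multiplier that belong to $p^{k\mu}$ and $q^s$. If every $Q^{k\mu}$ is zero, proceed directly to Step 4.

\medskip\noindent\emph{Step 1: $Q^{k\mu}$ is linear in $q^k$.}
By (M2), $\cL_kQ^{k\mu}=0$, so $Q^{k\mu}$ is a wave of type $\gamma_k$. The two components of $\gamma_k$ generate the ring $R$, so this wave is determined by $F=Q^{k\mu}(1)$:
\begin{equation}\label{gen}
Q^{k\mu}\big(B(\gamma_k)\big)=B(\nabla)F,\qquad B\in\R[\sigma,\tau].
\end{equation}
In particular, $A_k(\nabla)F=0$. By Lemma \ref{indep}(i), $F$ is independent of the driven waves, and then of every free wave except $q^k$. The part of $\p_{q^k}\p_{q^k}F$ of highest degree in $(\eta_1,\eta_2)$ is annihilated by $A_k(\nabla+\gamma_k(z_1)+\gamma_k(z_2))$, so it vanishes by Lemmas \ref{res}(i) and \ref{curves}(ii). Thus $F$ is affine in the coordinates $q^k_{j,\bK}$, with coefficients in $\cB$. Its inhomogeneous term is a vector that is annihilated by $A_k(\nabla)$, and is zero by Lemma \ref{inv}.

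Let $\nu$ be the highest degree in $\eta$ of any of the symbols $\p_{q^k}Q^{k\mu}(1)$, and let $a_{k\mu}$ be their parts of degree $\nu$. These are not all zero, and
\begin{equation}\label{aeq}
A_k(\nabla+\gamma_k)\,a_{k\mu}=0.
\end{equation}
By Lemmas \ref{res}(ii) and \ref{curves}(i), the coefficients of $a_{k\mu}$ are annihilated by powers of $\nabla_x$ and of $\nabla_t$. By Lemma \ref{inv}, they are multiples of the identity matrix that depend on $\bx$ only. So we may regard $a_{k\mu}(z,\eta)$ as a scalar, whose coefficients are polynomial in $(x,t)$ and smooth in $\by$.

\medskip\noindent\emph{Step 2: the Mahler equations.}
Let $\delta$ be the highest total degree in $(x,t)$ of any $a_{k\mu}$. Let $\theta(\sigma,\tau)$ be a monomial of degree $\delta$, so that $\tilde a_{k\mu}=\theta(\p_x,\p_t)a_{k\mu}$ is independent of $(x,t)$. We claim that
\begin{equation}\label{claim}
\sum_\mu\big\{c^1_{e\mu}(z)\,\tilde a_{1\mu}(z^{d_e},\eta_1)+c^2_{e\mu}(z)\,\tilde a_{2\mu}(z,\eta_2)\big\}=0,\qquad e\in E.
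\end{equation}
The adjoint equation that belongs to $q^e$ is
\[
\cL_e^\dagger P^e+Y=0,\qquad\text{where}\quad Y_l=\frac{\p}{\p q^e_l}\sum_{k,\mu}Q^{k\mu}\cdot\frac{\p H_{k\mu}}{\p q^k}\,,\quad l\in J_e.
\]
By Step 1, $Y$ is bilinear in the coordinates of $q^1$ and $q^2$, with coefficients in $\cB$. Applying the adjugate of $\cL_e^\dagger$ and Lemma \ref{indep}(ii) shows that $P^e$ is independent of the driven waves. So we can apply $\p_{q^1}\p_{q^2}$, which replaces $\cL_e^\dagger$ by
\[
\widehat\cL=L_e\big({-\nabla}-\gamma_1(z_1)-\gamma_2(z_2)\big)^{\mathsf T},
\]
up to terms that lower the degree in $(\eta_1,\eta_2)$. Lemmas \ref{res}(i) and \ref{curves}(ii), applied to its determinant, show that $\widehat\cL$ is injective. As $\p_{q^1}\p_{q^2}Y$ has degree at most $\nu$ in $(\eta_1,\eta_2)$, the same is true of $\p_{q^1}\p_{q^2}P^e$. Take the parts of degree $\nu$ and apply $\theta(\nabla)$ to their coefficients, obtaining $\widetilde Y$ and $\widetilde P$. Then $\widehat\cL\widetilde P+\widetilde Y=0$.

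By \eqref{symb} and \eqref{gen}, the same operations take $\p_{q^k}Q^{k\mu}(h)$ to $h\,\tilde a_{k\mu}$, for every $h\in R$. Therefore
\[
\sum_{l\in J_e}z^l\,\widetilde Y_l=\widetilde G_e\Delta_e\,\varepsilon,
\]
where $\varepsilon$ is the determinant tensor and $\widetilde G_e$ is obtained from \eqref{QG} by substituting $\tilde a_{k\mu}(z_k,\eta_k)$ for $a_{k\mu}(z_k)$. In particular, $\nabla_x$ and $\nabla_t$ annihilate the coefficients of $\widetilde Y$. They commute with the injective operator $\widehat\cL$, so they also annihilate the coefficients of $\widetilde P$. Thus $\nabla$ can be omitted from $\widehat\cL\widetilde P$, and the form of \eqref{wave} gives
\[
\widetilde G_e\Delta_e\,\varepsilon=\Omega_e\sum_{j\geq0}z^j\widetilde P_j+\Xi_e\sum_{j<0}z^j\widetilde P_j\,.
\]
Setting $(z_1,z_2)=(z^{d_e},z)$ proves \eqref{claim}.

\medskip\noindent\emph{Step 3: $\nu=\delta=0$.}
Because the Mahler system includes \eqref{double}, we have $\tilde a_{1\mu}(z,\eta_1)=\tilde a_{2\mu}(z,\eta_2)$ for every $\theta$ and $\mu$. The two sides are homogeneous of degree $\nu$ in different variables, and they are nonzero for some $\theta$ and $\mu$. So $\nu=0$.

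Suppose that $\delta\geq1$. Fix $\mu$, and apply any monomial of degree $\delta-1$ in $\p_x,\p_t$ to $a_{k\mu}$. The result has the form $b_k+xb'+tb''$, where $b'$ and $b''$ are the same for $k=1$ and $k=2$. It satisfies \eqref{aeq}, which gives
\[
2z^{-1}b'+z^2b''=0\quad(k=1),\qquad z^{-2}b'+2zb''=0\quad(k=2).
\]
The determinant of these equations is $3$, so $b'=b''=0$. This contradicts the definition of $\delta$.

Hence $Q^{k\mu}_j=q^k(a_{k\mu}z^j)$, where the coefficients of $a_{k\mu}$ depend on $\by$ only. By \eqref{claim}, $a\in\cS$ for each $\by$. Only finitely many powers of $z$ occur, so $a$ is a finite sum $\sum g_i(\by)a^i$. By subtracting $\sum g_i(\by)\cC_{a^i}$ from the conservation law, we may assume that every $Q^{k\mu}$ is zero.

\medskip\noindent\emph{Step 4: the remaining components.}
By (M3), the multiplier is now independent of the driven waves. By (M2), $\cL_s^\dagger P^s=0$, so $A_s(-\nabla)P^s=0$. Lemma \ref{indep}(ii) shows that $P^s$ has entries in $\cB$, and Lemma \ref{inv} gives $P^s=0$. Using (M3) again, the remaining components belong to $\cB$. They satisfy the adjoint of the linearization of \eqref{back}, so they vanish by Theorem \ref{none}. By (M1), the conservation law is trivial.\qed

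\section{Classification problems and undecidability}

A \emph{Collatz map} is a partial map on $\Z$ of the form
\[
T(mj+r)=d_rj+b_r,\qquad j\in\Z,\quad r\in\mathcal R,
\]
where $\mathcal R\subseteq\{0,\dots,m-1\}$, and $d_r\geq1$ and $b_r$ are integers. Assign a real $D\times D$ weight matrix $W_r$ to each residue class in the domain. The \emph{weight} of a cycle is the ordered product of these matrices around it, from any chosen starting point.

\begin{lemma}\label{cyc}
The solution space of the Mahler system
\begin{equation}\label{cyceq}
\sum_{r\in\mathcal R}z^ra_r(z^m)=\sum_{r\in\mathcal R}z^{b_r}W_r\,a_r(z^{d_r}),\qquad a_r\in R^D,
\end{equation}
is isomorphic to the direct sum, over all cycles of $T$, of the fixed subspaces of their weights.
\end{lemma}
\begin{proof}
Write the left-hand side as $\sum v_nz^n$. Choosing the $a_r$ amounts to choosing vectors $v_n$ whose support, $S$, is a finite subset of the domain of $T$. Equation \eqref{cyceq} states that
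\[
v_{n'}=\sum_{T(n)=n'}W_{n\bmod m}\,v_n,\qquad n'\in\Z.
\]
So $S\subseteq T(S)$. As $S$ is finite, $T$ permutes $S$. Hence $S$ is a union of cycles, on each of which the equations reduce to $v_{T(n)}=W_{n\bmod m}\,v_n$.
\end{proof}

A classification problem asks for the values of parameters $\kappa=(\kappa_1,\dots,\kappa_\ell)$ at which a given family of systems has a conservation law. The next theorem describes all possible answers. A set is \emph{computably enumerable} if some algorithm lists its members. A conservation law is \emph{polynomial} if its components are polynomial in the independent variables, the dependent variables and their derivatives.

\begin{theorem}\label{main}
Fix $N\geq2$. For a set $Z\subseteq\R^\ell$, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $Z$ is the union of the real zero sets of the members of a computably enumerable set $\cP\subseteq\Z[\kappa]$.
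\item[\textup{(b)}] There is a family of quadratic hyperbolic systems, whose coefficients are affine in $\kappa$ over $\Z$, that has infinitely many linearly independent polynomial conservation laws if $\kappa\in Z$, and no nontrivial smooth local conservation law if $\kappa\notin Z$.
\item[\textup{(c)}] There is a family of polynomial evolution systems, with coefficients in $\Z[\kappa]$, that has a nontrivial polynomial conservation law if and only if $\kappa\in Z$.
\end{itemize}
The family in \textup{(b)} can be chosen to consist of associated systems, so that its conservation laws can be multiplied by arbitrary functions of $\by$.
\end{theorem}
\begin{proof}
Clearly (b) implies (c). Assume (c). A nontrivial polynomial conservation law exists if and only if there is a nonzero polynomial $\cQ$, without time derivatives, such that every Euler--Lagrange operator annihilates $\cQ\cdot\cA$ identically. For $\cQ$ of order and degree at most $n$, this is a homogeneous linear system whose matrix, $M_n$, is computable and has entries in $\Z[\kappa]$. So (a) holds with $\cP=\{\det(M_n^{\mathsf T}M_n):n\geq0\}$.

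Now assume (a). Consider the following linear maps of $v=(v^1,v^2,v^3)\in\R^3$:
\[
W_iv=(v^1,\kappa_iv^2,v^3),\qquad W_\pm v=(v^1\pm v^2,v^3,v^3),\qquad W_*v=(v^1+v^3)\,(0,1,1).
\]
Any $\Pi\in\Z[\kappa]$ is a sum of monomials with coefficients $\pm1$. For each monomial in turn, apply the $W_i$ corresponding to its factors, followed by $W_\pm$. This defines a word whose product, $W_\Pi$, takes $(0,1,1)$ to $(\Pi(\kappa),1,1)$. Hence
\begin{equation}\label{fix}
W_*W_\Pi\ \text{ has a nonzero fixed vector}\quad\Longleftrightarrow\quad\Pi(\kappa)=0.
\end{equation}

A counter machine has finitely many states and finitely many counters, which hold nonnegative integers. In each state, it either jumps to another state, increments a counter and jumps, or branches according to whether a counter is zero, decrementing it if not. Such machines can carry out any algorithm (see Minsky \cite{Minsky}). We give each state a weight, which is the identity unless specified otherwise. Let $\Pi_0,\Pi_1,\dots$ be an effective list of $\Z[\kappa]$. Construct a machine with input, spare, clock and work counters that repeats the following four stages, entering each only at its first state.
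\begin{enumerate}
\item Empty the input counter, adding each unit to the spare counter and to the first work counter.
\item Empty the spare counter into the input counter.
\item Run a program on the work counters that, started from $(n,0,\dots,0)$, halts if and only if $\Pi_n\in\cP$. When it halts, the weights of the states that it has visited spell the word for $W_{\Pi_n}$, apart from identities. Increment the clock after every instruction.
\item Empty each counter except the input counter, then return to Stage 1 through a state of weight $W_*$.
\end{enumerate}
Consider all configurations, whether or not they can be reached from a proper start. No periodic orbit stays in one stage, because each loop in Stage 3 increases the clock, and each loop in another stage decreases a counter that this stage never increases. So every periodic orbit passes through the whole of Stage 4. It then starts Stage 1 with some input $n$ and all other counters zero. This configuration is periodic if and only if $\Pi_n\in\cP$, in which case its cycle has weight $W_*W_{\Pi_n}$.

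Following Minsky \cite{Minsky} and Conway \cite{Conway}, encode the counters $n_1,\dots,n_b$ by powers of primes. Number the states $0,\dots,I-1$ and choose distinct primes $\pi_0,\pi_1,\dots,\pi_b$. Represent a configuration in state $i$ by
\[
i+Iu\,\pi_1^{n_1}\cdots\pi_b^{n_b},
\]
where $u$ is any integer coprime to $\pi_0\pi_1\cdots\pi_b$. These are exactly the integers $i+Iw$ with $\pi_0\nmid w$, which form a union of residue classes modulo $m=I\pi_0\cdots\pi_b$. (The prime $\pi_0$ serves to exclude $w=0$.) On each class, one step of the machine replaces $i$ by a fixed state and multiplies $w$ by a fixed factor $1$, $\pi_j$ or $\pi_j^{-1}$. This defines a weighted Collatz map, which consists of one copy of the machine for each of the infinitely many $u$.

By Lemma \ref{cyc} and \eqref{fix}, the solution space of \eqref{cyceq} is infinite-dimensional if $\kappa\in Z$ and zero otherwise. The coefficients of \eqref{cyceq} are affine in $\kappa$ over $\Z$, and Lemma \ref{normal} can be applied uniformly in $\kappa$. Theorem \ref{real} now gives (b).
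\end{proof}

\begin{corollary}\label{undec}
There is a one-parameter family of quadratic hyperbolic systems, whose coefficients are affine in $\kappa$ over $\Z$, with the following properties for every $N\geq2$.
\begin{itemize}
\item[\textup{(i)}] No algorithm decides, given $\kappa\in\Z$, whether the system has a nontrivial conservation law. This holds whether conservation laws are required to be polynomial, rational, analytic or smooth.
\item[\textup{(ii)}] No computable function of $\kappa\in\Z$ bounds the lowest order of a nontrivial multiplier whenever there is one.
\item[\textup{(iii)}] If $1\leq n\leq N-2$, no algorithm decides, given $\kappa\in\Z$, whether the system has a nontrivial family of conservation laws that depends on an arbitrary function of $n$ variables.
\end{itemize}
\end{corollary}
\begin{proof}
Let $Z$ be a computably enumerable set of integers that is not decidable, and apply Theorem \ref{main} with $\cP=\{\kappa-j:j\in Z\}$. This gives (i) and (iii).

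The coordinate $q^1(z^j)$ has order at least $|j|/2-1$, and eliminating principal derivatives does not increase the order. So a nontrivial multiplier of order at most $n$ yields a nonzero member of $\cS$ whose exponents satisfy $|j|\leq2n+2$. Linear algebra decides whether there is such a member. A computable bound in (ii) would therefore decide membership of $Z$.
\end{proof}

\noindent\textbf{Note.} If ZFC set theory is consistent, some system in this family (with $\kappa\in\Z$) has no nontrivial conservation law, although ZFC cannot prove this. Otherwise, one could decide the question in (i) by searching simultaneously for a proof and for a polynomial conservation law.

\section{Examples}

\begin{example}
The $3n+1$ map on $\Z$ is $T(2j)=j$, $T(2j+1)=3j+2$. With scalar weights equal to $1$, \eqref{cyceq} is \eqref{collatz}. Introduce a third unknown to write this as
\[
a_0(z^2)+za_1(z^2)-a_2(z)=0,\qquad z^2a_1(z^3)+a_0(z)-a_2(z)=0.
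\]
Duplicating the unknowns gives a normal form with five equations, for which $d_e=2,3,1,1,1$. The associated system has $33$ free vectors, $18$ driven vectors and the $8$ background variables. So it consists of $161$ first-order equations with integer coefficients.

For $N=2$, the dimension of its space of conservation laws is the number of cycles of $T$ on $\Z$. Five cycles are known, through $0$, $1$, $-1$, $-5$ and $-17$ (see Lagarias \cite{Lagarias} for background). The system has a sixth independent conservation law if and only if there is another cycle.
\end{example}

\begin{example}
Let $\ell=1$. By Theorem \ref{main}, there is a family of quadratic hyperbolic systems that has a nontrivial conservation law if and only if $\kappa$ is a prime number. Taking $\cP$ to be the set of all polynomials of degree one gives a family that has one if and only if $\kappa$ is rational. Taking all nonzero polynomials gives a family that has one if and only if $\kappa$ is algebraic. By contrast, no family of the kind in Theorem \ref{main}(c) has a nontrivial polynomial conservation law precisely when $\kappa$ is irrational, because $Z$ is either countable or the whole of $\R$.
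\end{example}

\begin{example}
Take $N=3$ in Corollary \ref{undec}. Where $\alpha_y\neq0$, a hodograph transformation makes $\alpha$ an independent variable and $y$ a dependent variable. The transformed system is rational in the dependent variables and their first derivatives, and its conservation laws correspond bijectively to those of the original system (see \cite[\S4]{HK}). Consequently, the existence of conservation laws that depend on an arbitrary function of a \emph{dependent} variable is also undecidable.
\end{example}

\section{Concluding remarks}

Searching order by order will eventually find any polynomial conservation law that exists. We have shown that no general procedure can determine when to stop, even for first-order quadratic systems in two independent variables. The degree cannot be lowered, because every linear or affine system \eqref{class} has conservation laws that come from solutions of its adjoint. Nor can the number of independent variables be lowered for smooth local conservation laws, because every system of ordinary differential equations in solved form has local first integrals.

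Any complete method must therefore use some further structure. The systems constructed here are triangular, have many components and have repeated characteristics. Our proof does not settle the question for scalar PDEs, for strictly hyperbolic systems or for Euler--Lagrange systems.

Corollary \ref{undec} covers arbitrary functions of up to $N-2$ variables. Families that depend on an arbitrary function of all $N$ independent variables correspond to syzygies, as in Noether's Second Theorem. The remaining case, with $N-1$ variables, corresponds to first integrals \cite{HK}. We do not know whether their existence is decidable for general polynomial systems.

\end{document}
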